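\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Rem}{Rem}

\begin{document}

\title{Fourth moments and character ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fulman's central limit theorem, with error term, for the Jack analog of the character ratio on transpositions. The proof starts from the product formula defining Jack measure, and uses only moments of order at most four of the content of one added box. It needs no symmetric functions and no tail estimates. The resulting error term is of order $n^{-1/2}$, with the dependence on the Jack parameter that Fulman conjectured.
\end{abstract}

\maketitle

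\section{Introduction}

The Plancherel measure of the symmetric group $S_n$ gives a partition $\lambda$ of $n$ the weight $\dim(\lambda)^2/n!$. It is the case $\alpha=1$ of the Jack$_\alpha$ measure, defined for $\alpha>0$ by
\[ P_\alpha(\lambda)=\frac{\alpha^n n!}{\prod_{s\in\lambda}(\alpha a(s)+l(s)+1)(\alpha a(s)+l(s)+\alpha)}. \]
Here $s$ runs over the boxes of $\lambda$, the arm $a(s)$ counts the boxes to the right of $s$ in its row, and the leg $l(s)$ counts those below $s$ in its column. As an illustration, the pairs $a(s),l(s)$ for the partition $(2,2)$ are
\[ \begin{array}{cc} \framebox{1,1} & \framebox{0,1}\\[2pt] \framebox{1,0} & \framebox{0,0} \end{array} \]
and its weight is $\frac{6\alpha^2}{(\alpha+1)^2(\alpha+2)(2\alpha+1)}$.

Write $\lambda_i$ and $\lambda_i'$ for the lengths of row $i$ and column $i$. For $n\geq 2$ we study
\[ W_\alpha(\lambda)=\frac{\sum_i\left(\alpha\binom{\lambda_i}{2}-\binom{\lambda_i'}{2}\right)}{\sqrt{\alpha\binom n2}}. \]
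By a formula of Frobenius, $W_1$ is $\binom n2^{1/2}$ times the character ratio $\chi^\lambda(12)/\dim(\lambda)$. Its distribution therefore describes the spectrum of the random transposition walk \cite{DS}. Kerov \cite{K1} found that $W_1$ is asymptotically normal (see \cite{IO} for a full account), and Fulman obtained error terms of order $n^{-1/4}$, first for $\alpha=1$ \cite{F1} and then for fixed $\alpha$ \cite{F2}. The main theorem of his paper \cite{F3} is the following improvement, in which $\Phi$ is the standard normal distribution function.

\begin{theorem} \label{old} (\cite{F3})
Fix $\alpha\geq1$ and $\theta<\frac12$. For a suitable constant $A_{\theta,\alpha}$, the bound
\[ |P_\alpha(W_\alpha\leq x_0)-\Phi(x_0)|\leq A_{\theta,\alpha}\,n^{-\theta} \]
holds for every $n\geq2$ and every real $x_0$.
\end{theorem}

The proof in \cite{F3} builds a martingale from Jack polynomials. It bounds moments of all orders of the increments by means of Lassalle's formulas \cite{La1} and a tail estimate for $\lambda_1$ and $\lambda_1'$, and then applies Haeusler's martingale limit theorem \cite{Ha}.

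Later proofs use Stein's method and reach the rate $n^{-1/2}$. Shao and Su \cite{SS} treated $\alpha=1$. Fulman \cite{F4} treated fixed $\alpha$ by smoothing and induction on $n$, relying on the Jack polynomial identities of \cite{F3}, on Lassalle's work, and on the same tail estimate. Chen, Rai\v{c} and Th\`anh \cite{CRT} used the zero bias coupling which Fulman and Goldstein \cite{FG} had built from the exchangeable pair of \cite{F2}. By truncating this coupling and estimating its tails, they proved the next result.

\begin{theorem} \label{crt} (\cite{CRT})
If $\alpha\geq1$, $n\geq3$ and $x_0$ is real, then
\[ |P_\alpha(W_\alpha\leq x_0)-\Phi(x_0)|\leq 8.2\max\left\{\frac1{\sqrt n},\frac{\sqrt\alpha\log n}{n}\right\}. \]
\end{theorem}

A further proof of the rate $n^{-1/2}$, also by truncation, is in \cite{TT}. We will prove the following.

\begin{theorem} \label{main}
If $\alpha>0$, $n\geq2$ and $x_0$ is real, then
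\[ |P_\alpha(W_\alpha\leq x_0)-\Phi(x_0)|\leq\frac{21}{\sqrt n}+\frac{16}{n}\left|\sqrt\alpha-\frac1{\sqrt\alpha}\right|. \]
\end{theorem}

This gives Theorem \ref{old} with $A_{\theta,\alpha}=21+16\sqrt\alpha$, even for $\theta=\frac12$. It also shows that, at the price of a larger constant, the logarithm in Theorem \ref{crt} can be deleted. That bound was conjectured in \cite{F2}. It was known in the Wasserstein metric \cite{FG}. In the Kolmogorov metric we know of earlier proofs only for $1\leq\alpha=O(n/\log^2n)$, and for $\alpha\geq n^{1+\eta}$ with $\eta>0$ fixed \cite{CRT}, \cite{CGR}.

The main simplification is that no tail estimate is needed. Adding a random box to $\lambda$ changes our statistic by an amount $D$. The troublesome term in Stein's method is the expectation of $D^2$ on the event that this step crosses $x_0$. Short crossing steps are controlled by an exact identity. A long crossing step is at least as long as the distance from its starting point to $x_0$, and this lets the conditional fourth moment of $D$ control it. That conditional moment is a sum over the boxes of $\lambda$, and its mean and variance take a few lines to handle.

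Since so little has to be known about the added box, all of it can be read off from the first terms of one rational function. Thus Jack polynomials, martingale limit theorems, exchangeable pairs, zero bias couplings and smoothing all drop out. The only result quoted without proof is the standard bound on the solution of Stein's equation.

Several ingredients are not new. The description of adding and removing a box by partial fractions is due to Kerov \cite{K2}, and the expression of his rational function as a product over contents appears in Lassalle's work \cite{La1}, \cite{La2}. We derive what we need of this directly from the definition of $P_\alpha$. The closest earlier argument is that of \cite{F4}, from which we take the idea of inserting the forward and backward conditional moments of a single box into Stein's equation. What we add is the treatment of the crossing term in Proposition \ref{stein}, together with the variance bound in Lemma \ref{fourth}.

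The paper has three further sections. Section \ref{partial} compares the Jack weights of two partitions which differ by a box. Section \ref{moments} uses this comparison to add a random box, and computes the moments of its content. Section \ref{CLT} proves a general normal approximation bound and deduces Theorem \ref{main}.

\section{Jack measure and partial fractions} \label{partial}

In this section we give an elementary derivation of Kerov's transition weights \cite{K2}. Put
\[ u=\sqrt\alpha,\qquad v=1/\sqrt\alpha,\qquad \gamma=u-v, \]
so that $uv=1$. The box in row $i$ and column $j$ has content $c(i,j)=u(j-1)-v(i-1)$. For $s\in\lambda$ let $h(s)=u(a(s)+1)+v(l(s)+1)$, and set
\[ T(\lambda)=\sum_{s\in\lambda}c(s),\qquad \Pi(\lambda)=\prod_{s\in\lambda}(h(s)-u)(h(s)-v). \]
In this notation $P_\alpha(\lambda)=n!/\Pi(\lambda)$ and $W_\alpha(\lambda)=T(\lambda)/\binom n2^{1/2}$.

Let $\Add(\lambda)$ and $\Rem(\lambda)$ be the sets of boxes whose addition to $\lambda$, respectively removal from $\lambda$, gives a partition. Define
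\begin{equation} \label{defH}
H_\lambda(z)=z\prod_{s\in\lambda}\left(1-\frac1{(z-c(s))(z-c(s)-\gamma)}\right).
\end{equation}
Most of this product cancels. To say what is left, let $x_k=c(k,\lambda_k+1)$ and $y_m=c(\lambda_m'+1,m)$ be the contents just past the ends of row $k$ and column $m$.

\begin{lemma} \label{telescope}
Let $\lambda$ be a partition.
\begin{enumerate}
\item If $t=(i,j)\in\Add(\lambda)$, then $H_\lambda(z)=(z-c(t))K(z)$, where
\[ K(z)=\prod_{k<i}\frac{z-x_k}{z-x_k+v}\ \prod_{m<j}\frac{z-y_m}{z-y_m-u}. \]
\item One has
\[ H_\lambda(z)=\frac{\prod_{t\in\Add(\lambda)}(z-c(t))}{\prod_{t\in\Rem(\lambda)}(z-c(t)-\gamma)}, \]
and neither product has a repeated factor.
\end{enumerate}
\end{lemma}

\begin{proof}
The factor in \eqref{defH} of a box of content $c$ equals
\[ \frac{(z-c-u)(z-c+v)}{(z-c)(z-c-u+v)}. \]
Contents increase by $u$ along a row and decrease by $v$ down a column, so these factors telescope in either direction. Divide $\lambda$ into the rows $k<i$ and the portions of the columns $m<j$ from row $i$ downward. Such a row and such a portion of a column contribute, respectively,
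\[ \frac{z-x_k}{z-x_k+v}\cdot\frac{z-c(k+1,1)}{z-c(k,1)}
\qquad\mbox{and}\qquad
\frac{z-y_m}{z-y_m-u}\cdot\frac{z-c(i,m+1)}{z-c(i,m)}. \]
The product of $z=z-c(1,1)$ with all of the second fractions is $z-c(i,j)$. This proves part 1.

For part 2, suppose $\lambda$ has $N$ rows. Part 1 with $t=(N+1,1)$ gives
\[ H_\lambda(z)=(z-x_1)\prod_{k=1}^N\frac{z-x_{k+1}}{z-x_k+v}. \]
The number $x_1$ is the content of the addable box in row 1. If $\lambda_k=\lambda_{k+1}$, the $k$th fraction is 1. Otherwise row $k+1$ has an addable box, of content $x_{k+1}$, and row $k$ has a removable box $t$, with $c(t)+\gamma=x_k-v$. This accounts for all addable and removable boxes. No factor repeats, because the $x_k$ strictly decrease.
\end{proof}

By \eqref{defH}, $H_\lambda(z)=z+O(1/z)$ at infinity. Hence part 2 of Lemma \ref{telescope} gives partial fraction expansions
\begin{equation} \label{pq}
\frac1{H_\lambda(z)}=\sum_{t\in\Add(\lambda)}\frac{p_\lambda(t)}{z-c(t)},\qquad
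H_\lambda(z)=z-\sum_{t\in\Rem(\lambda)}\frac{q_\lambda(t)}{z-c(t)-\gamma},
\end{equation}
which we take as the definition of $p_\lambda(t)$ and $q_\lambda(t)$.

\begin{lemma} \label{balance}
Let $t\in\Add(\lambda)$ and $\Lambda=\lambda\cup\{t\}$. Then
\[ \frac{p_\lambda(t)}{\Pi(\lambda)}=\frac{q_\Lambda(t)}{\Pi(\Lambda)}>0. \]
\end{lemma}

\begin{proof}
Write $t=(i,j)$ and $x=c(t)$, and let $K$ be as in Lemma \ref{telescope}. With $h$ computed in $\lambda$, one has $x_k-x=h(k,j)$ for $k<i$ and $x-y_m=h(i,m)$ for $m<j$. Therefore
\begin{align*}
K(x)&=\prod_{\rm above}\frac{h}{h-v}\ \prod_{\rm left}\frac{h}{h-u},\\
K(x+\gamma)&=\prod_{\rm above}\frac{h+v-u}{h-u}\ \prod_{\rm left}\frac{h+u-v}{h-v},
\end{align*}
where the products are over the boxes above $t$ in its column and to the left of $t$ in its row. Both numbers are finite and positive, since $h\geq u+v$.

Adding $t$ increases $h$ by $v$ at the boxes above $t$ and by $u$ at the boxes to its left. It changes no other value of $h$, and $t$ itself contributes $vu=1$ to $\Pi(\Lambda)$. Thus
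\[ \Pi(\Lambda)/\Pi(\lambda)=K(x)K(x+\gamma). \]
On the other hand, Lemma \ref{telescope} and \eqref{defH} give
\[ \frac1{H_\lambda(z)}=\frac1{(z-x)K(z)},\qquad H_\Lambda(z)=K(z)\left(z-x-\frac1{z-x-\gamma}\right). \]
Taking residues at $x$ and at $x+\gamma$ respectively, we get $p_\lambda(t)=1/K(x)$ and $q_\Lambda(t)=K(x+\gamma)$. The lemma follows.
\end{proof}

\section{Moments of the added box} \label{moments}

We now couple the Jack measures of sizes $n$ and $n+1$. In the next proposition, part 1 is due to Kerov \cite{K2}, part 2 to Fulman \cite{F3} and part 3 to Lassalle \cite{La1}. Here all three come from one expansion.

\begin{prop} \label{coupling}
For each $n\geq0$ there is a random pair $\lambda\subset\Lambda$ of partitions, of sizes $n$ and $n+1$ and each with the Jack$_\alpha$ distribution, such that the content $X=T(\Lambda)-T(\lambda)$ of the added box has the following properties.
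\begin{enumerate}
\item $E(X|\lambda)=0$ and $E(X^2|\lambda)=n$.
\item $E(X|\Lambda)=\frac{2}{n+1}T(\Lambda)$.
\item $E(X^4|\lambda)=F(\lambda)$, where
\[ F(\lambda)=3\sum_{s\in\lambda}c(s)(c(s)+\gamma)+\binom{|\lambda|+1}2+\gamma^2|\lambda|. \]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\lambda$ have size $n$. For large $z$,
\[ \frac1{(z-c)(z-c-\gamma)}=\frac1{z^2}+\frac{2c+\gamma}{z^3}+\frac{3c(c+\gamma)+\gamma^2}{z^4}+O(z^{-5}). \]
Multiply out \eqref{defH}, using $\binom n2+\binom{n+1}2=n^2$, and then take the reciprocal:
\begin{align*}
\frac{H_\lambda(z)}z&=1-\frac n{z^2}-\frac{2T(\lambda)+\gamma n}{z^3}-\frac{F(\lambda)-n^2}{z^4}+O(z^{-5}),\\
\frac z{H_\lambda(z)}&=1+\frac n{z^2}+\frac{2T(\lambda)+\gamma n}{z^3}+\frac{F(\lambda)}{z^4}+O(z^{-5}).
\end{align*}
Comparing coefficients with \eqref{pq} shows that
\begin{gather}
\sum_t p_\lambda(t)c(t)^r=1,\ 0,\ n,\ F(\lambda)\quad\mbox{for } r=0,\ 1,\ 2,\ 4, \label{up}\\
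\sum_t q_\lambda(t)=|\lambda|,\qquad \sum_t q_\lambda(t)c(t)=2T(\lambda). \label{down}
\end{gather}

Give the pair $(\lambda,\Lambda)$, where $\Lambda=\lambda\cup\{t\}$, the weight
\[ P_\alpha(\lambda)\,p_\lambda(t)=P_\alpha(\Lambda)\,\frac{q_\Lambda(t)}{n+1}. \]
The two sides are equal and positive by Lemma \ref{balance}. By \eqref{up}, and by \eqref{down} applied to $\Lambda$, the marginals are the Jack$_\alpha$ weights of sizes $n$ and $n+1$. In particular the total weight does not depend on $n$, so it is 1, as it is for the empty partition. Parts 1 and 3 are now \eqref{up}, and part 2 is \eqref{down} for $\Lambda$.
\end{proof}

The only other fact we need about Jack measure is that $F$ stays near its mean. (The value of the mean appears in \cite{F4}.)

\begin{lemma} \label{fourth}
Let $\lambda$ be a Jack$_\alpha$ distributed partition of $n$, and put $b_n=2n-1+\gamma^2$. Then
\[ E F(\lambda)=nb_n,\qquad \Var F(\lambda)\leq18n^2b_n. \]
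\end{lemma}

\begin{proof}
The mean and variance vanish for $n=0$. In the coupling of Proposition \ref{coupling},
\[ F(\Lambda)-F(\lambda)=3(X^2+\gamma X)+n+1+\gamma^2. \]
The conditional mean of this increment given $\lambda$ is the constant $4n+1+\gamma^2$. Summing over sizes gives $EF(\lambda)=nb_n$, and so $EX^4=nb_n$. Because its conditional mean is constant, the increment is uncorrelated with $F(\lambda)$. Hence
\begin{align*}
\Var F(\Lambda)-\Var F(\lambda)&=9\Var(X^2+\gamma X)\\
&\leq18(EX^4+\gamma^2EX^2)\leq36nb_n.
\end{align*}
Summing again gives $\Var F(\lambda)\leq36\sum_{j<n}jb_j\leq18n^2b_n$.
\end{proof}

\section{Central limit theorem} \label{CLT}

This section turns the above moment identities into Theorem \ref{main}. We use the following standard fact (\cite{St}; Lemmas 2.2 and 2.3 of \cite{CGS}). For each real $x_0$ there is a continuous function $f$, continuously differentiable away from $x_0$, with
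\begin{equation} \label{steineq}
f'(w)-wf(w)=1(w\leq x_0)-\Phi(x_0),\qquad |f|\leq1,\qquad |f'|\leq1.
\end{equation}
The value $f'(x_0)$ is defined so that the equation holds there too.

\begin{prop} \label{stein}
Let $W$ and $D$ be random variables taking finitely many values, let $W'=W+D$, and suppose that for some $\epsilon>0$,
\[ E(D|W)=0,\qquad E(D^2|W)=\epsilon,\qquad E(D-\epsilon W|W')=0. \]
Then
\[ \sup_{x_0}|P(W\leq x_0)-\Phi(x_0)|\leq8\sqrt{\frac{ED^4}{\epsilon}}+\frac{\sqrt{\Var E(D^4|W)}}{4\,ED^4}. \]
\end{prop}

\begin{proof}
Call the left side $\kappa$, and put
\[ M=\frac{E(D^4|W)}{\epsilon},\qquad \delta=\sqrt{EM},\qquad \rho=\frac{\sqrt{\Var M}}{\delta^2}. \]
We must show that $\kappa\leq8\delta+\rho/4$. Note that $\sqrt\epsilon\leq\delta$, since $ED^4\geq(ED^2)^2$. By the first and third hypotheses, every function $g$ satisfies
\begin{equation} \label{parts}
E[D(g(W')-g(W))]=\epsilon E[Wg(W')].
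\end{equation}
The choices $g(w)=1$ and $g(w)=w$ give $EW=0$ and $EW^2=1$. Fix $x_0$, and let
\[ I=|1(W'>x_0)-1(W>x_0)| \]
indicate that the step from $W$ to $W'$ crosses $x_0$.

\smallskip
{\it Step 1: reduction to crossing steps.} By \eqref{steineq}, \eqref{parts} with $g=f$, and the second hypothesis,
\begin{align*}
P(W\leq x_0)-\Phi(x_0)={}&E[W(f(W')-f(W))]\\
&+\frac1\epsilon E\left[D^2\int_0^1\big(f'(W)-f'(W+rD)\big)\,dr\right].
\end{align*}
The first term has absolute value at most $E|WD|\leq\sqrt\epsilon\leq\delta$. For the second term, \eqref{steineq} gives
\[ |f'(W)-f'(W+rD)|\leq r|D|(|W|+1)+I\qquad(0\leq r\leq1), \]
and the Cauchy--Schwarz inequality gives
\[ E[|D|^3(|W|+1)]\leq\sqrt{ED^4}\sqrt{E[D^2(|W|+1)^2]}\leq\sqrt{\epsilon\delta^2}\sqrt{4\epsilon}=2\epsilon\delta. \]
Consequently
\begin{equation} \label{reduce}
|P(W\leq x_0)-\Phi(x_0)|\leq2\delta+\frac1\epsilon E(D^2I).
\end{equation}

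\smallskip
{\it Step 2: the crossing steps.} Let $\psi(w)=\max(2\delta,|w-x_0|)^{-2}$. Then
\begin{equation} \label{key}
D^2I\leq2\delta|D|I+D^4\psi(W).
\end{equation}
This is clear if $I=0$ or $|D|\leq2\delta$. In the remaining case $|D|$ is at least both $2\delta$ and $|W-x_0|$, so that $D^2\psi(W)\geq1$.

For the first term of \eqref{key}, take $g(w)=1(w>x_0)$ in \eqref{parts}. Since $EW=0$, this gives
\[ E(|D|I)=\epsilon E[W1(W'>x_0)]\leq\frac\epsilon2E|W|\leq\frac\epsilon2. \]
For the second term, note that $\delta^2\psi$ has maximum $\frac14$, total variation $\frac12$ and integral $2\delta$. Integrating by parts and using $\Phi'\leq\frac12$, we get
\[ \delta^2E\psi(W)=\delta^2\!\int\psi\,d\Phi-\delta^2\!\int\psi'(w)\big(P(W\leq w)-\Phi(w)\big)\,dw\leq\delta+\frac\kappa2. \]
Also $E(M-\delta^2)_+=\frac12E|M-\delta^2|\leq\frac12\rho\delta^2$, so
\[ \frac1\epsilon E[D^4\psi(W)]=E[M\psi(W)]\leq\delta^2E\psi(W)+\frac{E(M-\delta^2)_+}{4\delta^2}\leq\delta+\frac\kappa2+\frac\rho8. \]
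Thus \eqref{key} yields $\frac1\epsilon E(D^2I)\leq2\delta+\frac\kappa2+\frac\rho8$. Substituting in \eqref{reduce} and taking the supremum over $x_0$ gives $\kappa\leq4\delta+\frac\kappa2+\frac\rho8$, which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $(\lambda,\Lambda)$ and $X$ from Proposition \ref{coupling}, and put
\[ \sigma=\binom n2^{1/2},\qquad W=\frac{T(\lambda)}\sigma,\qquad D=\frac X\sigma,\qquad \epsilon=\frac n{\sigma^2}=\frac2{n-1}. \]
Then $W=W_\alpha(\lambda)$ is a function of $\lambda$, and $W'=T(\Lambda)/\sigma$ is a function of $\Lambda$. Part 1 of Proposition \ref{coupling} gives the first two hypotheses of Proposition \ref{stein}. Part 2 gives the third, because
\[ (n-1)\sigma(D-\epsilon W)=(n-1)X-2T(\lambda)=(n+1)X-2T(\Lambda). \]
By part 3, $E(D^4|W)=E(F(\lambda)|W)/\sigma^4$. Conditioning does not increase variance, so Lemma \ref{fourth} shows that for $n\geq2$,
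\[ \frac{ED^4}\epsilon=\frac{b_n}{\sigma^2}\leq\frac6n+\frac{4\gamma^2}{n^2},\qquad
\frac{\sqrt{\Var E(D^4|W)}}{ED^4}\leq\sqrt{\frac{18}{b_n}}\leq\sqrt{\frac{18}n}. \]
The bound of Proposition \ref{stein} is therefore at most
\[ \frac{8\sqrt6+\sqrt{18}/4}{\sqrt n}+\frac{16|\gamma|}n\leq\frac{21}{\sqrt n}+\frac{16|\gamma|}n. \qedhere \]
\end{proof}

{\bf Remarks:}
\begin{enumerate}
\item Step 2 has precedents. The bound on $E(|D|I)$ is a relative of the concentration inequality in \cite{SS}, and of the way Shao and Zhang \cite{SZ} handle indicator functions for exchangeable pairs. Estimating the mass of $W$ near $x_0$ by the Kolmogorov distance itself is familiar from Bolthausen's inductive method \cite{B2}; see also \cite{F4} and \cite{CR}. Uniformly bounded conditional fourth moments occur as a hypothesis in his martingale theorems \cite{B1}.
\item For $\alpha=1$, the papers \cite{F1} and \cite{F3} normalize the character ratio by $\frac{n-1}{\sqrt2}$ or $\binom{n-1}2^{1/2}$. Either choice multiplies $W_1$ by $1+O(1/n)$, which changes the Kolmogorov distance to the normal law by $O(1/n)$. So Theorem \ref{main} gives the rate $n^{-1/2}$ with those normalizations as well.
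\end{enumerate}

\end{document}
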